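\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\civ}{\stackrel{v}{\longrightarrow}}
\newcommand{\toi}{\to\infty}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On Laplace functionals of randomly spaced observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basrak and \v Spoljari\'c found the point process limit of the extreme observations made up to time $t$, when the waiting times between observations are regularly varying with infinite mean and may depend on the observations. We give a short proof of their theorem. A telescoping sum turns the Laplace functional of the stopped point process into a value of a distribution function on the half-line, whose Laplace transform is explicit. The argument needs no functional limit theorem, no Skorohod topology and no information about the overshoot of a subordinator.
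\end{abstract}

\section{Introduction}

In shock models and in the theory of continuous time random walks, observations $X_1,X_2,\ldots$ are separated by random waiting times $Y_1,Y_2,\ldots$ Let the pairs $(X_n,Y_n)$ be iid, with $Y_n\geq0$ and with dependence allowed within each pair, and put
\begin{equation}\label{e:tau}
\tau(t)=\inf\{k: Y_1+\cdots+Y_k>t\}\,,\quad t\geq0\,.
\end{equation}
By time $t$ one has seen $\tau(t)$ or $\tau(t)-1$ observations, according to whether $X_n$ comes at the beginning or at the end of its waiting time. The largest of them was studied by Shanthikumar and Sumita~\cite{SS83} and Anderson~\cite{Anderson87}, and later by Silvestrov and Teugels~\cite{ST04} and Meerschaert and Stoev~\cite{MS09}, among others.

For waiting times which are regularly varying with index $\alpha\in(0,1)$, Basrak and \v Spoljari\'c~\cite{BS16} described all large observations at once. Their main theorem says that the point process of rescaled pairs, stopped at $\tau(t)$ or at $\tau(t)-1$, converges to a Poisson process stopped when an associated stable subordinator passes level~$1$.

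The difficulty is that the Poisson process has a point at the very instant at which it is stopped. The proof in~\cite{BS16} first combines the convergence of the unstopped point processes with a functional limit theorem for the partial sums in the $J_1$ topology. It then adapts a continuity theorem of Basrak~\cite[Theorem 4.1]{B15}, which follows individual atoms near the passage time and rests on a continuity result for overshoots from Whitt~\cite{Whitt02}. Applying that theorem requires, finally, that a stable subordinator a.s.\ jumps from strictly below a given level to strictly above it.

Our proof uses none of these steps. Given a test function $f$, imagine flagging each point independently with probability $1-e^{-f}$. The Laplace functional of the stopped process is the probability that no flagged point has arrived by time $t$. It is therefore enough to follow one random variable, the arrival time of the first flagged point. Independence gives its Laplace transform, and the classical continuity theorem does the rest.

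Several of these ideas have a history. Reading a transform as the probability that nothing is flagged is van Dantzig's method of collective marks, see Runnenburg~\cite{Runnenburg65}. Trading a maximum for the time of the first exceedance is the usual device for shock models~\cite{Anderson87,SS83}. Barczyk and Kern~\cite{BK13} distinguish the two ways of stopping, as we do, by attaching to each observation one or the other endpoint of its waiting interval; they then work with order statistics and series representations. The closest computation known to us is that of Hees and Scheffler~\cite[Section 4]{HS18}, who find the Laplace transform in $t$ of the distribution function of the maximum. They use it to identify a limit obtained beforehand by a continuous mapping argument in the $J_1$ topology. Here the transform is applied to the whole point process, and it yields the convergence itself.

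Section~\ref{s:prelim} fixes the setting and contains the only lemma. The main theorem is proved in section~\ref{s:main}. The joint convergence with partial sums and passage times, which is a step towards that theorem in~\cite{BS16}, is not needed for our proof. For completeness, we derive it from the same lemma in section~\ref{s:joint}.

\section{Preliminaries}\label{s:prelim}

The assumptions are those of~\cite{BS16}. The function $y\mapsto P(Y_1>y)$ is regularly varying with index $-\alpha$, where $0<\alpha<1$, and $m=m(t)$ is a positive function such that
\begin{equation}\label{e:m}
m\,P(Y_1>t)\to1\,,\quad\mbox{as } t\toi\,.
\end{equation}
It is denoted by $\widetilde d(t)$ in~\cite{BS16}. Note that $m\toi$. The law of $X_1$ lies in the maximum domain of attraction of an extreme value distribution $G$, with norming functions $a$ and $b$. Put
\[
\widetilde X_{t,i}=\frac{X_i-b(m)}{a(m)}\,,\qquad
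\widetilde Y_{t,i}=\frac{Y_i}{t}\,,\qquad
N_t=\sum_{i\geq1}\delta_{(i/m,\,\widetilde X_{t,i},\,\widetilde Y_{t,i})}\,.
\]
We regard $N_t$ as an element of the space $M_p$ of Radon point measures on $[0,\infty)\times\EE$, with the vague topology. Here
\[
\EE=\big([x_*,\infty]\times[0,\infty]\big)\setminus\{(x_*,0)\}\,,
\]
where $x_*=0$ in the Fr\'echet case and $x_*=-\infty$ otherwise. Values of $\widetilde X_{t,i}$ below $x_*$ are replaced by $x_*$. Points at the deleted corner are discarded, and test functions are taken to be zero there. A generic point of $[0,\infty)\times\EE$ is written $(s,x,y)$.

The dependence between $X_1$ and $Y_1$ is restricted only by the assumption that
\begin{equation}\label{e:mu}
\mu_t:=m\,P\big((\widetilde X_{t,1},\widetilde Y_{t,1})\in\cdot\,\big)\civ\mu_0\,,\quad\mbox{as } t\toi\,,
\end{equation}
for a Radon measure $\mu_0$ on $\EE$. By \eqref{e:m} and regular variation, $\mu_0\{y>u\}=u^{-\alpha}$ for $u>0$. Let $N=\sum_i\delta_{(T_i,P_i,Q_i)}$ be a Poisson process with mean measure $\lambda\times\mu_0$, where $\lambda$ is Lebesgue measure, and define
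\[
S_t(s)=\sum_{i\leq ms}\widetilde Y_{t,i}\,,\qquad
S(s)=\sum_{T_i\leq s}Q_i\,,\qquad
W(c)=\inf\{s:S(s)>c\}\,,
\]
with $S_t(0-)=S(0-)=0$. Thus $S$ is an $\alpha$--stable subordinator. Almost surely the times $T_i$ are distinct, because $\lambda$ has no atoms. Almost surely $S$ is unbounded and strictly increasing, since it has infinitely many jumps larger than $1$, and $\mu_0\{y>0\}=\infty$ puts a jump in every open interval with rational endpoints.

We write $n(f)=\int f\,dn$, and $C_K^+$ for the nonnegative continuous functions with compact support in $[0,\infty)\times\EE$. The following textbook facts will be used.
\begin{itemize}
\item[(a)] Point processes $M_t$ converge in distribution to $M$ if and only if $Ee^{-M_t(f)}\to Ee^{-M(f)}$ for all $f\in C_K^+$ (Resnick~\cite[Proposition 3.19]{Resnick87}).

\item[(b)] For measurable $g,\phi\geq0$, the Poisson process $N$ satisfies the exponential formula and the Mecke formula (Last and Penrose~\cite[Theorems 3.9 and 4.1]{LP18}):
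\begin{align*}
-\log Ee^{-N(g)}&=\int(1-e^{-g})\,d(\lambda\times\mu_0)\,,\\
E\int\phi(w,N)\,N(dw)&=\int E\phi(w,N+\delta_w)\,(\lambda\times\mu_0)(dw)\,.
\end{align*}

\item[(c)] If $\rho_t,\rho$ are finite measures on $[0,\infty)$ such that $\int e^{-qu}\rho_t(du)\to\int e^{-qu}\rho(du)$ for all $q>0$, and if $\rho\{1\}=0$, then $\rho_t[0,1]\to\rho[0,1]$ (Feller~\cite[Section XIII.1]{Feller71}).

\item[(d)] By Karamata's Abelian theorem, $1-Ee^{-qY_1}\sim\Gamma(1-\alpha)P(Y_1>1/q)$ as $q\downarrow0$ (Bingham et al.~\cite[Corollary 8.1.7]{BGT}).
\end{itemize}
From (d) and \eqref{e:m} we get, for every $q\geq0$,
\begin{equation}\label{e:psi}
\psi_t(q):=m\big(1-Ee^{-qY_1/t}\big)\to\psi(q):=\Gamma(1-\alpha)q^\alpha=\int_\EE(1-e^{-qy})\,d\mu_0\,.
\end{equation}

Fix $f\in C_K^+$ and put $h=1-e^{-f}$. For $s,q\geq0$ and a bounded interval $I\subset[0,\infty)$, let
\begin{align*}
H_t(s,q)&=\int_\EE h\big(\tfrac{\lceil ms\rceil}{m},x,y\big)e^{-qy}\,d\mu_t\,,&
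L_t(I,q)&=E\exp\Big\{-\int_{I\times\EE}(f+qy)\,dN_t\Big\}\,,\\
H(s,q)&=\int_\EE h(s,x,y)e^{-qy}\,d\mu_0\,,&
L(I,q)&=E\exp\Big\{-\int_{I\times\EE}(f+qy)\,dN\Big\}\,.
\end{align*}
The next lemma is the usual computation behind Poisson convergence (cf.~\cite[Proposition 3.21]{Resnick87}), with the term $qy$ carried along. It involves no stopping.

\begin{lemma}\label{l:prod}
Under \eqref{e:mu}, $H_t(s,q)\to H(s,q)$ and $L_t(I,q)\to L(I,q)$ as $t\toi$. Moreover, there is a constant $C$ such that $H_t(\cdot,q)\leq C\,\one_{[0,C]}$ for all large $t$.
\end{lemma}

\begin{proof}
The function $h$ vanishes outside a compact set $[0,r]\times K$, and $\mu_t(K)$ is bounded for large $t$ by \eqref{e:mu}. This gives the bound on $H_t$. Together with the uniform continuity of $h$, it also shows that replacing $\lceil ms\rceil/m$ by $s$ changes $H_t(s,q)$ by $o(1)$. Hence $H_t(s,q)\to H(s,q)$ by \eqref{e:mu}.

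Since $1-e^{-f-qy}=(1-e^{-qy})+he^{-qy}$, independence and the exponential formula give
\begin{align*}
L_t(I,q)&=\prod_{i\geq1:\ i/m\in I}\Big(1-\frac{\psi_t(q)+H_t(i/m,q)}{m}\Big)\,,\\
-\log L(I,q)&=\int_I\big(\psi(q)+H(s,q)\big)\,ds\,.
\end{align*}
The product has $O(m)$ factors, all equal to $1-O(1/m)$ uniformly, and $H_t(\cdot,q)$ is constant on each interval $((i-1)/m,i/m]$. Therefore
\[
-\log L_t(I,q)=\int_I\big(\psi_t(q)+H_t(s,q)\big)\,ds+O(1/m)\,,
\]
which tends to $-\log L(I,q)$ by \eqref{e:psi} and dominated convergence.
\end{proof}

\section{Extremes up to the first passage time}\label{s:main}

For $n\in M_p$ and an interval $J$, write $n|_J$ for the restriction of $n$ to $J\times\EE$. The following is the main theorem of Basrak and \v Spoljari\'c~\cite[Section 3]{BS16}.

\begin{thm}\label{t:main}
Under \eqref{e:mu}, as $t\toi$,
\[
N_t\big|_{[0,\tau(t)/m]}\cid N\big|_{[0,W(1)]}
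\quad\mbox{ and }\quad
N_t\big|_{[0,\tau(t)/m)}\cid N\big|_{[0,W(1))}\,.
\]
\end{thm}

\begin{proof}
Write the two claims as $N_t^\theta\cid N^\theta$, with $\theta=0$ for the first and $\theta=1$ for the second. Thus $N_t^\theta$ consists of the points with index $i\leq\tau(t)-\theta$. Fix $\theta$ and $f\in C_K^+$. Put $F_t(s)=\int_{[0,s)\times\EE}f\,dN_t$, and define a measure on $[0,\infty)$ by
\begin{equation}\label{e:rho}
\rho_t(B)=E\int e^{-F_t(s)}\,h(s,x,y)\,\one\{S_t(s-)+\theta y\in B\}\,N_t(ds,dx,dy)\,.
\end{equation}
Define $F$ and $\rho$ in the same way from $N$ and $S$. (In the language of the introduction, $\rho_t$ is the defective law of the rescaled arrival time of the first flagged point.)

\emph{Step 1: telescoping.} Only finitely many points of $N_t$ lie in the support of $f$, and their times are distinct. At each of them the weight $e^{-F_t(s)}h(s,x,y)$ equals $e^{-F_t(s)}-e^{-F_t(s+)}$. So for any interval $J\subseteq[0,\infty)$ containing $0$, the weights of the points with time in $J$ add up to $1-\exp\{-N_t|_J(f)\}$. The same is true of $N$. In particular, $\rho_t$ and $\rho$ have mass at most one.

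At the point of $N_t$ with index $i$ we have $S_t(s-)+\theta y=(Y_1+\cdots+Y_{i-1+\theta})/t$. By \eqref{e:tau}, this is at most $1$ if and only if $i\leq\tau(t)-\theta$. Hence
\begin{equation}\label{e:discrete}
1-Ee^{-N_t^\theta(f)}=\rho_t[0,1]\,.
\end{equation}
At a point of $N$ we have $S(s-)+y=S(s)$. As $S$ is right--continuous and strictly increasing, $S(s-)\leq1$ if and only if $s\leq W(1)$, and $S(s)<1$ if and only if $s<W(1)$. Hence
\begin{equation}\label{e:limit}
1-Ee^{-N^\theta(f)}=
\begin{cases}
\rho[0,1]\,,&\theta=0\,,\\
\rho[0,1)\,,&\theta=1\,.
\end{cases}
\end{equation}

\emph{Step 2: no atom at $1$.} Adding to $N$ a point with time $s$ changes neither $F(s)$ nor $S(s-)$. The Mecke formula therefore gives
\begin{equation}\label{e:mecke}
\rho(B)=E\int_\EE\int_0^\infty e^{-F(s)}\,h(s,x,y)\,\one\{S(s-)+\theta y\in B\}\,ds\,\mu_0(dx,dy)\,.
\end{equation}
For a fixed path and a fixed $y$, the equation $S(s-)+\theta y=1$ has at most one solution $s$. The inner integral thus vanishes for $B=\{1\}$, and $\rho\{1\}=0$.

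\emph{Step 3: Laplace transforms.} Let $q>0$. The $i$-th pair $(X_i,Y_i)$ is independent of the earlier ones, so \eqref{e:rho} yields
\begin{align*}
\int e^{-qu}\rho_t(du)
&=\frac1m\sum_{i\geq1}L_t\big([0,i/m),q\big)\,H_t(i/m,\theta q)\\
&=\int_0^\infty L_t\big([0,s),q\big)\,H_t(s,\theta q)\,ds\,,
\end{align*}
the last integrand being constant on each $((i-1)/m,i/m]$. By Lemma~\ref{l:prod}, the bound $L_t\leq1$ and dominated convergence, this tends to
\[
\int_0^\infty L\big([0,s),q\big)\,H(s,\theta q)\,ds=\int e^{-qu}\rho(du)\,,
\]
where the equality comes from \eqref{e:mecke}. Now (c) and Step 2 give $\rho_t[0,1]\to\rho[0,1]=\rho[0,1)$. By \eqref{e:discrete} and \eqref{e:limit}, this means that $Ee^{-N_t^\theta(f)}\to Ee^{-N^\theta(f)}$, and the theorem follows from (a).
\end{proof}

\begin{remark}
The proof does not depend on how $S$ crosses level $1$. Suppose, for instance, that $0<EY_1<\infty$ in place of regular variation, and take $m=t/EY_1$. Then $\mu_0$ is carried by $\{y=0\}$ and $\psi_t(q)\to q$. Setting $\psi(q)=q$ and $S(s)=s$, and including the factor $e^{-q\lambda(I)}$ in $L(I,q)$, the same argument gives Theorem~\ref{t:main} with $W(1)=1$. This is the finite mean regime, cf.~\cite{BS15}.
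\end{remark}

The limit laws of upper order statistics follow without any functional limit theorem either.

\begin{example}
Let $M_k(t)$ be the $k$-th largest of $X_1,\ldots,X_{\tau(t)-\theta}$, or $-\infty$ if there are fewer than $k$ of them. Fix a real $v>x_*$ and put $A=(v,\infty]\times[0,\infty]$. The set $[0,r]\times A$ is relatively compact, and its boundary is null for $\lambda\times\mu_0$ because $G$ is continuous. So $N_t^\theta([0,r]\times A)\cid N^\theta([0,r]\times A)$. Markov's inequality gives
\[
P\big(\tau(t)>mr\big)=P\big(S_t(r)\leq1\big)\leq Ee^{1-S_t(r)}\to e^{1-r\psi(1)}\,,
\]
and $W(1)$ is finite. We may therefore let $r\toi$ to obtain
\[
P\big(M_k(t)\leq a(m)v+b(m)\big)\to P\big(N^\theta([0,\infty)\times A)\leq k-1\big)\,.
\]
\end{example}

\section{Joint convergence with partial sums and passage times}\label{s:joint}

The other general result of~\cite[Section 3]{BS16} is a statement about the space $D=D[0,\infty)$ with the $J_1$ topology. We obtain it from Lemma~\ref{l:prod} in the standard way, using the tightness criterion of Aldous~\cite{Aldous78} (see also Billingsley~\cite[Theorem 16.10]{Billingsley99}). By this criterion, a sequence $(Z_n)$ is tight in $D$ under the following two conditions. First, $\sup_{s\leq r}|Z_n(s)|$ is tight for each $r$. Second, $Z_n(\sigma_n+\varepsilon_n)-Z_n(\sigma_n)\to0$ in probability whenever $\sigma_n$ are uniformly bounded stopping times of $Z_n$ and $\varepsilon_n\to0$ are positive constants.

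\begin{thm}\label{t:joint}
Under \eqref{e:mu}, as $t\toi$,
\[
\big(N_t,\,S_t,\,\tau(t\,\cdot)/m\big)\cid(N,S,W)\quad\mbox{in } M_p\times D\times D\,.
\]
In particular, $(N_t,S_t,\tau(t)/m)\cid(N,S,W(1))$ in $M_p\times D\times\mathbb{R}$.
\end{thm}

\begin{proof}
Let $t\toi$ along an arbitrary sequence. Take $0=s_0<\cdots<s_k$, numbers $q_j\geq0$, and $f\in C_K^+$ vanishing after time $s_k$. By independence,
\begin{equation}\label{e:fdd}
E\exp\Big\{-N_t(f)-\sum_{j=1}^kq_j\big(S_t(s_j)-S_t(s_{j-1})\big)\Big\}
=\prod_{j=1}^kL_t\big((s_{j-1},s_j],q_j\big)\,.
\end{equation}
By Lemma~\ref{l:prod}, this converges to the same expression for $(N,S)$. In particular, $N_t\cid N$ and $\sup_{s\leq r}S_t(s)=S_t(r)\cid S(r)$.

If $\sigma$ is a bounded stopping time of $S_t$, then $\lfloor m\sigma\rfloor$ is a stopping time of the sequence $(Y_i)$. The increment $S_t(\sigma+\varepsilon_t)-S_t(\sigma)$ is at most the sum of the $\lceil m\varepsilon_t\rceil$ terms $\widetilde Y_{t,i}$ which follow that index. So, when $\varepsilon_t\to0$,
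\[
Ee^{-(S_t(\sigma+\varepsilon_t)-S_t(\sigma))}\geq\big(1-\psi_t(1)/m\big)^{\lceil m\varepsilon_t\rceil}\to1\,.
\]
Thus $(S_t)$ is tight, and so are the pairs $(N_t,S_t)$. Any subsequential limit $(N',S')$ has $S'(0)=0$, and has the same transforms \eqref{e:fdd} as $(N,S)$ whenever the $s_j$ avoid the countably many fixed discontinuities of $S'$. These transforms determine the law, so $(N_t,S_t)\cid(N,S)$.

Finally, write $z^\leftarrow(c)=\inf\{s:z(s)>c\}$, so that $\tau(t\,\cdot)/m=S_t^\leftarrow$ and $W=S^\leftarrow$. We recall why inversion is continuous at $S$. Let $z_n\to z$ in $D$, where all the functions are nondecreasing and unbounded, and $z$ is strictly increasing. If $r<z^\leftarrow(c)<s$ and $z$ is continuous at $r$ and $s$, then $z(r)<c<z(s)$. For large $n$ the same inequalities hold for $z_n$, whence $r\leq z_n^\leftarrow(c)\leq s$. (If $z^\leftarrow(c)=0$, only $s$ is needed.) So $z_n^\leftarrow\to z^\leftarrow$ pointwise. The convergence is locally uniform, since these functions are monotone and $z^\leftarrow$ is continuous. The continuous mapping theorem gives both claims.
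\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous78}
{\sc Aldous, D.} (1978).
Stopping times and tightness.
{\em Ann. Probab.} {\bf 6,} 335--340.

\bibitem{Anderson87}
{\sc Anderson, K.~K.} (1987).
Limit theorems for general shock models with infinite mean intershock times.
{\em J. Appl. Probab.} {\bf 24,} 449--456.

\bibitem{BK13}
{\sc Barczyk, A. and Kern, P.} (2013).
Scaling limits of coupled continuous time random walks and residual order statistics through marked point processes.
{\em Stochastic Process. Appl.} {\bf 123,} 796--812. arXiv:1208.5421.

\bibitem{B15}
{\sc Basrak, B.} (2015).
Limits of renewal processes and Pitman--Yor distribution.
arXiv:1504.03897.

\bibitem{BS15}
{\sc Basrak, B. and \v Spoljari\'c, D.} (2015).
Extremes of random variables observed in renewal times.
{\em Statist. Probab. Lett.} {\bf 97,} 216--221.

\bibitem{BS16}
{\sc Basrak, B. and \v Spoljari\'c, D.} (2016).
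On randomly spaced observations and continuous-time random walks.
{\em J. Appl. Probab.} {\bf 53,} 888--898. References are to the version arXiv:1507.00191.

\bibitem{Billingsley99}
{\sc Billingsley, P.} (1999).
{\em Convergence of probability measures}, second ed.
Wiley, New York.

\bibitem{BGT}
{\sc Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L.} (1987).
{\em Regular variation}.
Cambridge University Press, Cambridge.

\bibitem{Feller71}
{\sc Feller, W.} (1971).
{\em An introduction to probability theory and its applications}, Vol.~II, second ed.
Wiley, New York.

\bibitem{HS18}
{\sc Hees, K. and Scheffler, H.-P.} (2018).
Coupled continuous time random maxima.
{\em Extremes} {\bf 21,} 235--259. arXiv:1702.00225.

\bibitem{LP18}
{\sc Last, G. and Penrose, M.} (2018).
{\em Lectures on the Poisson process}.
Cambridge University Press, Cambridge.

\bibitem{MS09}
{\sc Meerschaert, M.~M. and Stoev, S.~A.} (2009).
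Extremal limit theorems for observations separated by random power law waiting times.
{\em J. Statist. Plann. Inference} {\bf 139,} 2175--2188.

\bibitem{Resnick87}
{\sc Resnick, S.~I.} (1987).
{\em Extreme values, regular variation and point processes}.
Springer, New York.

\bibitem{Runnenburg65}
{\sc Runnenburg, J.~Th.} (1965).
On the use of the method of collective marks in queueing theory.
In {\em Proceedings of the Symposium on Congestion Theory}.
University of North Carolina Press, Chapel Hill, pp.~399--438.

\bibitem{SS83}
{\sc Shanthikumar, J.~G. and Sumita, U.} (1983).
General shock models associated with correlated renewal sequences.
{\em J. Appl. Probab.} {\bf 20,} 600--614.

\bibitem{ST04}
{\sc Silvestrov, D.~S. and Teugels, J.~L.} (2004).
Limit theorems for mixed max-sum processes with renewal stopping.
{\em Ann. Appl. Probab.} {\bf 14,} 1838--1868.

\bibitem{Whitt02}
{\sc Whitt, W.} (2002).
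{\em Stochastic-process limits}.
Springer, New York.

\end{thebibliography}

\end{document}
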